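\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[margin=30mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\area}{\mathrm{area}}
\newcommand{\voct}{v_{\textup{oct}}}
\newcommand{\vtet}{v_{\textup{tet}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem*{namedtheorem}{\theoremname}
\newcommand{\theoremname}{}
\newenvironment{named}[1]{\renewcommand{\theoremname}{#1}\begin{namedtheorem}}{\end{namedtheorem}}

\title[Two-sided volume bounds for rod complements]{Two-sided volume bounds for all hyperbolic \\ rod complements in the $3$-torus}
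\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A rod complement is the complement of finitely many disjoint closed geodesics in the flat $3$-torus. We attach to the direction vectors of the rods an explicit number $\Phi$, computed from continued fractions. We prove that every hyperbolic complement of $n$ rods has volume between $c\,\Phi$ and $Cn^3\,\Phi$, where $c$ and $C$ are universal constants. Both bounds are optimal up to the constants, and no function of the directions alone can estimate the volume uniformly in $n$. This answers a question of Do, Hui and Purcell.
\end{abstract}

\maketitle

\section{Introduction}

Many crystals can be modelled by periodic packings of straight cylinders~\cite{OA}. Modulo translations, the axes of the cylinders become disjoint closed geodesics in the $3$-torus $\TT^3=\RR^3/\ZZ^3$, called \emph{rods}. Hui and Purcell began the geometric study of their complements~\cite{HP}, and Hui determined which complements are hyperbolic~\cite{Hui}. Each rod has a primitive direction vector in $\ZZ^3$, and one would like to read the hyperbolic volume from these vectors.

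Do, Hui and Purcell gave the first bounds for all hyperbolic rod complements~\cite[Theorem~3.2]{DHP}. Their lower bound is linear in the number of rods. Their upper bound, based on~\cite{CR}, is linear in the number of crossings in a projection along one rod. They showed that either can be wrong by an arbitrarily large factor. For one vertical rod and any number of horizontal rods, they found two-sided bounds in terms of lengths of continued fractions, with the lower bound requiring large coefficients~\cite[Theorem~5.7]{DHP}. Rodr\'iguez-Migueles~\cite{RM24} removed that requirement by using distances in the Farey graph and work of Cremaschi, Rodr\'iguez-Migueles and Yarmola on stratified links~\cite{CRY}. The estimates of~\cite{CRY} apply to some other rod complements too, but their constants depend on the topology of the stratifying surfaces, and hence on the directions.

Question~6.1 of~\cite{DHP} asks for two-sided coarse bounds for all rod complements in terms of the direction vectors. The discussion after it asks whether complements with the same direction vectors have volumes of bounded ratio. We settle both questions.

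A \emph{normal} of a direction vector $v$ is a nonzero $\xi\in\ZZ^3$ with $\xi\cdot v=0$. Given linearly independent direction vectors $v_1,v_2,v_3$, call $(a_1,a_2,a_3)\in(0,\infty)^3$ \emph{free} if no normal $\xi$ of $v_1$, $v_2$ or $v_3$ satisfies
\[
|\xi\cdot v_1|<a_1,\qquad |\xi\cdot v_2|<a_2,\qquad |\xi\cdot v_3|<a_3.
\]
Let $U$ be the set of free points and $|U|$ its Lebesgue measure. Define
\[
\Phi(v_1,v_2,v_3)=\frac{|U|}{|\det(v_1,v_2,v_3)|}.
\]
The set $U$ is a finite union of boxes, found by running the Euclidean algorithm three times. For a longer list of directions, let $\Phi(v_1,\dots,v_n)$ be the maximum of $\Phi$ over its linearly independent triples.

\begin{named}{Theorem~\ref{Thm:Main}}
There are universal constants $c,C>0$ such that every hyperbolic complement $M$ of $n$ rods with direction vectors $v_1,\dots,v_n$ satisfies
\[
c\,\Phi(v_1,\dots,v_n)\le \vol(M)\le C\,n^3\,\Phi(v_1,\dots,v_n).
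\]
\end{named}

So for a fixed number of rods, the directions determine the volume up to a bounded factor. Moreover, some three of the rods already account for a definite fraction of the volume. The dependence on $n$ is best possible in the following sense.

\begin{named}{Theorem~\ref{Thm:Sharp}}
Each inequality of Theorem~\ref{Thm:Main} is attained, up to a universal factor, for arbitrarily large $n$. There are also pairs of hyperbolic complements of $n$ rods, with $n$ arbitrarily large, that have the same direction vectors and whose volumes have ratio at least a universal multiple of $n$.
\end{named}

For three rods, the upper bound of~\cite[Theorem~3.2]{DHP} is at least linear in the determinant of the directions. The true worst case is its square root.

\begin{named}{Corollary~\ref{Cor:Sqrt}}
Every hyperbolic complement $M$ of $n$ rods satisfies
\[
\vol(M)\le 4Cn^3\max_{i,j,k}|\det(v_i,v_j,v_k)|^{1/2}.
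\]
The exponent $1/2$ cannot be lowered, even for $n=3$.
\end{named}

Our constants are not numerically competitive with the asymptotically sharp upper bounds of~\cite{DHP,RM24} in the family treated there. Indeed, the three-rod case of that family is an ingredient of our lower bound.

The paper is arranged as follows.
\begin{itemize}
\item Section~\ref{Sec:Prelim} collects the results we use on rods, volumes and continued fractions.
\item Section~\ref{Sec:Phi} finds a flat metric adapted to the rods and uses it to analyse $\Phi$.
\item Section~\ref{Sec:Lower} proves the lower bound by finding many copies of simpler links in finite covers.
\item Section~\ref{Sec:Upper} proves the upper bound by cutting $\TT^3$ into convex pieces.
\item Section~\ref{Sec:Sharp} gives the examples that show sharpness, and Section~\ref{Sec:Discussion} lists some remaining questions.
\end{itemize}

\section{Preliminaries}\label{Sec:Prelim}

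We write $A\lesssim B$ if $A$ is at most a universal constant times $B$. The volumes of the regular ideal tetrahedron and octahedron are $\vtet$ and $\voct$.

\subsection{Rod complements}

\begin{theorem}[Hui~\cite{Hui}]\label{Thm:Hui}
A rod complement is hyperbolic if and only if three of the rods have linearly independent directions and no two parallel rods are linearly isotopic in the complement of the others.
\end{theorem}

Let $d$ denote distance in the Farey graph.

\begin{theorem}[{\cite[Theorem~1.1]{RM24}; see also \cite[Theorem~F]{CRY}}]\label{Thm:Farey}
Let $M$ be the complement of one vertical rod and $m\ge2$ horizontal rods at distinct heights. Suppose that their slopes, in cyclic order of height, are $\alpha_1,\dots,\alpha_m,\alpha_{m+1}=\alpha_1$, with $\alpha_i\ne\alpha_{i+1}$. Then $\vol(M)\le\voct\sum_i d(\alpha_i,\alpha_{i+1})$. If $m=2$, then $\vol(M)\gtrsim d(\alpha_1,\alpha_2)$.
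\end{theorem}

The complement of three rods with directions $(1,0,0)$, $(0,1,0)$, $(0,0,1)$ has volume $2\voct$ \cite[Lemma~5.4]{DHP}.

\subsection{Volumes}

For any link complement, $\vol$ denotes $\vtet$ times the simplicial volume. It equals the hyperbolic volume when the complement is hyperbolic. It is multiplicative under finite covers, and it does not increase when link components are deleted~\cite[Chapter~6]{Thurston}. We use two further facts about an orientable hyperbolic $3$-manifold $M$ of finite volume.

\begin{theorem}[Agol--Storm--Thurston {\cite[Theorem~9.1]{AST}}]\label{Thm:AST}
Cut $M$ along a properly embedded incompressible surface, and let $M'$ be the double of the result along the copies of that surface. Then $\vol(M)\ge\frac12\vol(M')$.
\end{theorem}

\begin{theorem}[Adams~\cite{Adams}]\label{Thm:Adams}
Disjoint, pairwise non-parallel, incompressible thrice-punctured spheres in $M$ can be made totally geodesic. Cutting along them and regluing the resulting boundary spheres in pairs gives hyperbolic manifolds of the same total volume.
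\end{theorem}

\subsection{Continued fractions}

Let $L\subset\ZZ^2$ be a lattice of covolume $D$, with dual lattice $L^*$. Let $S(L)$ be the set of $(a,b)\in(0,\infty)^2$ such that no nonzero $(x,y)\in L$ has $|x|<a$ and $|y|<b$.

The \emph{minimal pairs} of $L$ are the elements of $\{(|x|,|y|):0\ne(x,y)\in L\}$ that are minimal in the product order. List them as $(x_s,y_s)$, with
\[
x_0>\dots>x_m=0,\qquad 0=y_0<\dots<y_m.
\]
They form the classical Minkowski--Voronoi continued fraction of $L$; see~\cite{Karpenkov}. They are represented by vectors $u_s\in L$ such that $u_s,u_{s+1}$ is a basis and $u_{s-1}=c_su_s+u_{s+1}$ for positive integers $c_s$. Furthermore,
\begin{equation}\label{Eq:CF}
x_sy_{s+1}+x_{s+1}y_s=D,\qquad x_{s+2}\le x_s/2,\qquad y_{s+2}\ge2y_s.
\end{equation}
Thus $S(L)$ is the union of the rectangles $(0,x_s]\times(0,y_{s+1}]$, each of area between $D/2$ and $D$. Let $N(A_1,A_2)$ be the number of minimal pairs with $x_s<A_1$ and $y_s<A_2$.

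\begin{lemma}\label{Lem:CF}
The following hold.
\begin{enumerate}
\item If $(a,b)\in S(L)$, then $ab\le D$, and every open axis-parallel rectangle of size $(3/a)\times(3/b)$ meets every translate of $L^*$.
\item Let $N=N(A_1,A_2)$. The set $S(L)\cap\big((0,A_1]\times(0,A_2]\big)$ is a union of at most $N+1$ rectangles $(0,a]\times(0,b]$, and has area at least $(N-1)D/8$.
\item Of any two consecutive minimal pairs, one satisfies $x_sy_s\le D/2$.
\item In the Farey graph of $L$, we have $d(u_s,u_{s'})\ge|s-s'|/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have already seen that $ab\le D$. Rescale the axes so that $a=b=1$, and use the supremum norm. The lattice $L^*$ is $L$ rotated by a right angle and divided by its covolume. So its first minimum is at least its own covolume, and Minkowski's second theorem shows that its second minimum is at most $1$. Hence every point is within distance $1$ of $L^*$.

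(2) The first claim follows from the description of $S(L)$. Put $x_{m+1}=0$. If pairs $s$ and $s+1$ are both counted by $N$, then the set contains $(x_{s+2},x_s]\times(0,y_{s+1}]$, which has area at least $D/4$. These rectangles are disjoint for $s$ of a fixed parity.

(3) This is Vahlen's inequality: $(x_sy_s)(x_{s+1}y_{s+1})=(x_sy_{s+1})(x_{s+1}y_s)\le D^2/4$.

(4) The Farey edge $u_iu_{i+1}$ separates the earlier vectors from the later ones. If $s<s'$, then a path from $u_s$ to $u_{s'}$ therefore meets each of the disjoint edges with $i=s+1,s+3,\dots$ and $i+1<s'$.
\end{proof}

\section{The invariant \texorpdfstring{$\Phi$}{Phi} and balanced metrics}\label{Sec:Phi}

Write $v^\perp=\{\xi\in\ZZ^3:\xi\cdot v=0\}$. For independent directions $v_j,v_k,v_l$ with $D=|\det(v_j,v_k,v_l)|$, put
\[
L_k=\{(\xi\cdot v_j,\ \xi\cdot v_l):\xi\in v_k^\perp\}.
\]
A basis $\xi,\xi'$ of $v_k^\perp$ has $\xi\times\xi'=\pm v_k$, so $L_k$ has covolume $D$. Define $L_j$ and $L_l$ in the same way. A point is free exactly when its three coordinate projections lie in $S(L_j)$, $S(L_k)$ and $S(L_l)$. Decreasing the coordinates of a free point keeps it free.

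\begin{example}
For the directions $(p,q,0)$, $(0,1,0)$, $(0,0,1)$ with $p\ne0$, we have $U=S(L_3)\times(0,1]$. So $\Phi$ is comparable to the number of minimal pairs of $L_3$, that is, to the length of the continued fraction of $q/p$. This is the three-rod case of~\cite{DHP,RM24}.
\end{example}

A flat metric on $\TT^3$ gives lengths to direction vectors. We measure normals in the dual metric. If the metric has volume $V$, then
\begin{equation}\label{Eq:Det}
|\det(\xi,\xi',\xi'')|\le V|\xi||\xi'||\xi''|,
\end{equation}
and $v^\perp$ has covolume $|v|/V$. The next lemma is a fixed point argument in the spirit of Scarf's lemma~\cite{Scarf}.

\begin{lemma}[Balanced metrics]\label{Lem:Balanced}
Suppose that the direction vectors $v_1,\dots,v_n$ span $\RR^3$. There is a flat metric on $\TT^3$ in which every $v_i$ has a normal of length at most $1$, and in which some three of the $v_i$ are mutually orthogonal and have no normals of length less than $1/3$.
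\end{lemma}

\begin{proof}
We may discard repeated directions. For $w\in[0,\infty)^n$, put $\|\xi\|_w=\max_i w_i|\xi\cdot v_i|$, and let $\mu_j(w)$ be the infimum of $\|\xi\|_w$ over the normals of $v_j$. Every subset of $\ZZ_{\ge0}^n$ has finitely many minimal elements. So the infimum is a minimum over a finite set independent of $w$, and $\mu_j$ is continuous.

Choose $0<\eta<1/2$ with $\eta|\det(v_i,v_j,v_k)|<1-\eta$ for all $i,j,k$. Let
\[
\Delta=\Big\{w:0\le w_i\le1-\eta,\ \sum w_i=1\Big\}.
\]
By Brouwer's theorem, the map sending $w$ to the point of $\Delta$ nearest to $w+\mu(w)$ has a fixed point $w$. This point maximises the linear function $w'\mapsto\mu(w)\cdot w'$ on $\Delta$.

Let $\mu_*=\mu_j(w)$ be the largest of the $\mu_i(w)$. We claim that $\mu_i(w)=\mu_*$ whenever $w_i>0$. Suppose not. Moving weight from $i$ to $j$ would increase the linear function, so $w_j=1-\eta$. All other weights are then at most $\eta$, and the normal $v_i\times v_j$ shows that $\mu_i(w)<1-\eta$. A normal $\xi$ of $v_i$ realising $\mu_i(w)$ therefore has $|\xi\cdot v_j|<1$. So $\xi$ is also a normal of $v_j$, and $\mu_j(w)\le\mu_i(w)$. This contradiction proves the claim.

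At least two weights are positive. Suppose that the directions of positive weight spanned only a plane. A normal to that plane would give $\mu_*=0$, whereas $\mu_k(w)>0$ for any $v_k$ outside the plane. So these directions span $\RR^3$ and $\mu_*>0$. Rescale $w$ so that $\mu_*=1$.

Choose a triple $I$ of indices maximising the absolute determinant of the vectors $w_iv_i$, $i\in I$. By Cramer's rule, every $w_kv_k$ is a combination of these three with coefficients in $[-1,1]$. Define $|\xi|^2=\frac13\sum_{i\in I}(w_i\,\xi\cdot v_i)^2$. Then $|\xi|\le\|\xi\|_w\le3|\xi|$, and the three directions in $I$ are orthogonal in the dual metric. The lemma follows.
\end{proof}

Fix such a metric, let $V$ be its volume, and call the three orthogonal directions \emph{principal}. If they are $v_1,v_2,v_3$, with absolute determinant $D$, then $|v_1||v_2||v_3|=VD$ and
\begin{equation}\label{Eq:V}
\tfrac{1}{3\sqrt3}\big(|v_1|,|v_2|,|v_3|\big)\text{ is free.}\qquad\text{In particular, } V\lesssim\Phi(v_1,\dots,v_n).
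\end{equation}
For each $j$, fix a shortest normal $\varphi_j$ of $v_j$, so that $|\varphi_j|\le1$. Put
\[
p_{jk}=|\varphi_j\cdot v_k|,\qquad t=1/12.
\]
The flat torus with normal $\varphi_j$ containing the $j$th rod is crossed $p_{jk}$ times by the $k$th rod.

\begin{lemma}\label{Lem:Pair}
Suppose that $p=p_{jk}$ and $q=p_{kj}$ satisfy $0<p\le q$. There is a principal direction $v_l$ with $D=|\det(v_j,v_k,v_l)|>0$ such that the following hold for this triple.
\begin{enumerate}
\item $q\,|\varphi_k\cdot v_l|\le2D$.
\item If $(a_j,a_l)\in S(L_k)$ with $a_j\le tq$ and $a_l\le tD/p$, then $(a_j,tp,a_l)$ is free.
\item The point $(tq,tp,tD/q)$ is free.
\item $\Phi(v_j,v_k,v_l)\ge t^3p$, and $\Phi(v_j,v_k,v_l)\gtrsim p\,N(q,tD/p)$, where $N$ counts minimal pairs of $L_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\theta>0$ be the sine of the angle between $v_j$ and $v_k$, and let $\nu$ be a unit covector vanishing on both. Choose a principal $v_l$ with $|\nu\cdot v_l|\ge|v_l|/\sqrt3$. Then
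\[
D\ge\frac{\theta|v_j||v_k||v_l|}{\sqrt3\,V},\qquad p\le\theta|\varphi_j||v_k|,\qquad q\le\theta|\varphi_k||v_j|.
\]
Hermite's bound for planar lattices gives $|\varphi_k|^2\le(2/\sqrt3)|v_k|/V$. Hence $q|\varphi_k\cdot v_l|\le\theta|\varphi_k|^2|v_j||v_l|\le2D$, which is~(1). In the same way, $p|\varphi_j\cdot v_l|\le2D$.

Suppose that a normal $\xi$ of $v_k$ has $|\xi\cdot v_j|<tq$ and $|\xi\cdot v_l|<tD/q$. It is not a multiple of the primitive vector $\varphi_k$, so
\[
D\le|\xi\cdot v_j||\varphi_k\cdot v_l|+q|\xi\cdot v_l|<3tD,
\]
which is false. Thus $(tq,tD/q)\in S(L_k)$. In the same way, $(tp,tD/p)\in S(L_j)$.

Now suppose that a normal $\xi$ of $v_l$ has $|\xi\cdot v_j|<tq$ and $|\xi\cdot v_k|<tp$. Its values on the unit vectors along $v_j$ and $v_k$ are at most $t\theta$ in absolute value. So its component orthogonal to $\nu$ has length at most $2t$. Since $\xi\cdot v_l=0$, this component has length at least $|\xi|/\sqrt3$. Hence $|\xi|\le2\sqrt3\,t<1/3$, which is impossible because $v_l$ is principal. Thus $(tq,tp)\in S(L_l)$. This proves (2) and~(3).

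Part~(3) gives $\Phi\ge t^3p$. Part~(2) and Lemma~\ref{Lem:CF}(2) give $\Phi\ge tp\,(N(tq,tD/p)-1)/8$. Finally, by~\eqref{Eq:CF}, at most eight minimal pairs have $tq\le x_s<q$. This proves~(4).
\end{proof}

The next lemma reduces the measure of $U$ to the area of a single slice.

\begin{lemma}\label{Lem:Slice}
For three independent directions, let $U_k(H)$ be the slice of $U$ on which $a_k=H$, and let $\sigma=\sup_{k,H}H\cdot\area\,U_k(H)$. Then $|U|\lesssim\sigma$.
\end{lemma}

\begin{proof}
Take a balanced metric for these three directions. Note that $a_1a_2a_3\le\sigma$ for every free point.

Let $a\in U$. For each $j$, testing against $\varphi_j$ gives an index $f(j)\ne j$ with $a_{f(j)}\le p_{jf(j)}$. If $f$ is a $3$-cycle, then $a_k\le|v_k|$ for every $k$. By~\eqref{Eq:V}, such points have total measure $\lesssim\sigma$.

Otherwise, $f$ interchanges two indices $j,k$. Then $a_k\le p=p_{jk}$ and $a_j\le q=p_{kj}$, and we may assume that $0<p\le q$. Let $l$ be the third index. By Lemma~\ref{Lem:Pair}(2), we have
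\[
t\cdot\Big(S(L_k)\cap\big((0,q]\times(0,D/p]\big)\Big)\subset U_k(tp).
\]
So the points under consideration with $a_l\le D/p$ have measure at most $t^{-3}\sigma$. Every free point has $a_j,a_k\le D/a_l$, so those with $a_l>D/p$ have measure at most
\[
\int_{D/p}^\infty (D/a)^2\,da=Dp.
\]
This is at most $t^{-3}\sigma$ by Lemma~\ref{Lem:Pair}(3).
\end{proof}

\section{The lower bound}\label{Sec:Lower}

In this section, fix independent directions $v_1,v_2,v_3$ with absolute determinant $D$. Use linear coordinates $z_1,z_2,z_3$ in which they are the standard basis. For each positive integer $\rho$, the torus $\RR^3/\rho\ZZ^3$ in these coordinates covers the original torus with degree $\rho^3D$. The lifts of a rod with direction $v_k$ are the lines parallel to the $z_k$-axis through a translate of $L_k^*$. We call them \emph{$k$-lines}.

\begin{lemma}\label{Lem:Bulk}
Let $M$ be the complement of any number of rods with directions $v_1,v_2,v_3$. Suppose that, whenever $\{j,k,l\}=\{1,2,3\}$, every open axis-parallel rectangle of size $(3/a_j)\times(3/a_l)$ in the $z_jz_l$-plane meets a $k$-line. Then $\vol(M)\gtrsim a_1a_2a_3/D$. In particular, this holds if all three directions occur and $(a_1,a_2,a_3)$ is free.
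\end{lemma}

\begin{proof}
Take $\rho$ large. Divide the $z_i$-circle of $\RR^3/\rho\ZZ^3$ into $2n_i$ equal intervals, alternately called even and odd, where $n_i=\lfloor\rho a_i/6\rfloor$. Reading indices modulo $3$, choose one $k$-line over each product of an even $z_{k+1}$-interval and an odd $z_{k+2}$-interval. Delete all other lines.

The open tubes over these rectangles are disjoint, so we can move each line to the centre of its tube. The resulting complement is an $n_1n_2n_3$-fold cover of the complement of three coordinate rods. Hence $\rho^3D\,\vol(M)\ge2\voct\,n_1n_2n_3$. The last sentence of the lemma follows from Lemma~\ref{Lem:CF}(1).
\end{proof}

A single free point does not detect long continued fractions. For these, we cut a cover into slabs and double them, following the use of Theorem~\ref{Thm:AST} in~\cite{RM17}. We then find many covers of the links of Theorem~\ref{Thm:Farey} in each double.

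We use the following links. Divide a $2$-torus into rows and columns of rectangular cells by circles in the two coordinate directions. In the product with a circle, place the two families of circles at different heights. Mark some cells, and put one vertical rod through each marked cell. Call the result a \emph{grid link}. Its isotopy class depends only on the cyclic array of marked cells.

If every row and column contains a marked cell, then the grid link is hyperbolic by Theorem~\ref{Thm:Hui}. Indeed, a flat annulus between two vertical rods crosses a grid circle. A flat annulus between two parallel horizontal rods either covers a row or column, or passes through the height of the other family.

\begin{lemma}\label{Lem:Long}
Let $M$ be the complement of three rods with directions $v_1,v_2,v_3$. Suppose that $(A_1,H)\in S(L_2)$ and $(A_2,H)\in S(L_1)$. If the number $N=N(A_1,A_2)$ of minimal pairs of $L_3$ is at least $7$, then $\vol(M)\gtrsim HN$.
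\end{lemma}

\begin{proof}
\emph{Step 1: a finite pattern.} Consider the vectors $u_s\in L_3$ counted by $N$. By Lemma~\ref{Lem:CF}(3), we can choose $\alpha=(\alpha_1,\alpha_2)$ among the first two and $\beta=(\beta_1,\beta_2)$ among the last two so that $|\alpha_1\alpha_2|,|\beta_1\beta_2|\le D/2$. Their indices differ by at least $N-3\ge4$. So $d(\alpha,\beta)\ge N/4$, and the numbers $\lambda=\alpha_2/\beta_2$ and $\nu=\beta_1/\alpha_1$ have absolute value at most $1/4$.

The index of $\langle\alpha,\beta\rangle$ in $L_3$ is
\[
g=(1-\lambda\nu)\,|\alpha_1\beta_2|/D,\qquad\text{and so}\qquad |\lambda|g,\ |\nu|g\le17/32.
\]
Regard $\alpha$ and $\beta$ as linear functions on the $z_1z_2$-plane, and let
\[
\Pi=\{\gamma\in L_3^*:0\le\alpha(\gamma)<g,\ 0\le\beta(\gamma)<g\}.
\]
The map $(\alpha,\beta)$ identifies $L_3^*$ with a sublattice of index $g$ in $\ZZ^2$, which contains $g\ZZ^2$. So $\Pi$ has $g$ points. Since $\alpha$ and $\beta$ are primitive, each takes every value $0,\dots,g-1$ once on $\Pi$.

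Use the coordinates
\[
X=\alpha_1z_1=\frac{\alpha-\lambda\beta}{1-\lambda\nu},\qquad Y=\beta_2z_2=\frac{\beta-\nu\alpha}{1-\lambda\nu}.
\]
The bounds on $|\lambda|g$ and $|\nu|g$ show that $X$ orders $\Pi$ as $\alpha$ does, and $Y$ orders it as $\beta$ does. They also show that distinct points of $\Pi$ differ by between $15/34$ and $2g$ in each coordinate. So distinct points of $25\Pi\subset L_3^*$ differ by between $11$ and $50g$ in each coordinate.

By~\eqref{Eq:CF}, the set $S(L_3)$ contains $(|\alpha_1|,D/(2|\alpha_1|))$ and $(D/(2|\beta_2|),|\beta_2|)$. Lemma~\ref{Lem:CF}(1) now gives:
\begin{equation}\label{Eq:Pierce}
\text{every open $XY$-rectangle of size $3\times7g$ or $7g\times3$ meets a $3$-line.}
\end{equation}

\emph{Step 2: a grid link in each doubled slab.} Take $\rho$ large. Cut $\RR^3/\rho\ZZ^3$ into $\lfloor\rho H/6\rfloor$ equal slabs by tori $z_3=\text{constant}$ that miss the $1$-lines and $2$-lines. The punctured tori are incompressible, because they are so in the complement of the $3$-lines alone. Each slab doubles to a rod complement. We bound its volume by keeping only some of the rods.

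Since $|\alpha_1|<A_1$ and $|\beta_2|<A_2$, Lemma~\ref{Lem:CF}(1) applies to each half of the slab. Every open $X$-interval of length $3$ is the position of some $2$-line in the upper half. Every open $Y$-interval of length $3$ is the position of some $1$-line in the lower half.

Keep one such $2$-line in each $X$-interval
\[
(200gu+6i,\ 200gu+6i+3),\qquad 0\le i\le20g,\quad 0\le u<\lfloor\rho|\alpha_1|/(200g)\rfloor.
\]
Choose $1$-lines in the same way, using $Y$ and $\beta_2$. Move each family vertically to a single height. The resulting grid has runs of \emph{narrow} columns, of width between $3$ and $9$, separated by single \emph{wide} columns, of width more than $7g$. The same holds for rows. A run of narrow columns and a run of narrow rows meet in a \emph{block}. Since $|\alpha_1\beta_2|\gtrsim gD$, the number of blocks is $\gtrsim\rho^2D/g$.

By~\eqref{Eq:Pierce}, we can keep one $3$-line in every cell of every wide row and wide column. Each block contains a translate of the square $(3,120g)^2$. By~\eqref{Eq:Pierce}, some $3$-line passes through the corresponding translate of $(55g,62g)^2$. Keep the $g$ translates of this line by $25\Pi$. They lie in the block, in distinct rows and distinct columns. Delete all other rods. We obtain a hyperbolic grid link.

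\emph{Step 3: separating the blocks.} Align the vertical rods of each wide column on a vertical torus $X=\text{constant}$, and those of each wide row on a torus $Y=\text{constant}$. These tori meet only along rods. Each annulus between consecutive vertical rods on such a torus is punctured by exactly one horizontal rod, so it is a thrice-punctured sphere. These spheres are incompressible, since their boundary curves are essential on the cusps. No two meet the same set of cusps, so no two are parallel.

Cut along all these spheres, and glue the opposite sides of each block to each other. By Theorem~\ref{Thm:Adams}, the total volume is unchanged. Each block becomes a grid link with one wide row and one wide column. Delete the vertical rods in that row and column. Then delete horizontal rods until each row and column contains exactly one marked cell.

What remains is the grid link of the permutation that compares the orders of $\alpha$ and $\beta$ on $\Pi$. In $(\RR^2/L_3^*)\times S^1$, consider a vertical rod over the origin, together with the horizontal rods $\alpha\in\frac12+\ZZ$ and $\beta\in\frac12+\ZZ$ at different heights. Our grid link is the preimage of these three rods in the $g$-fold cover with period lattice $\{\alpha,\beta\in g\ZZ\}$. By Theorem~\ref{Thm:Farey}, its volume is $\gtrsim g\,d(\alpha,\beta)\gtrsim gN$.

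Summing over blocks and slabs, and applying Theorem~\ref{Thm:AST}, gives
\[
\rho^3D\,\vol(M)\gtrsim\rho H\cdot\frac{\rho^2D}{g}\cdot gN.\qedhere
\]
\end{proof}

\begin{proposition}\label{Prop:Lower}
The complement $M$ of three rods with independent directions $v_1,v_2,v_3$ satisfies $\vol(M)\gtrsim\Phi(v_1,v_2,v_3)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{Lem:Slice} and symmetry, it suffices to show that $H\cdot\area\,U_3(H)\lesssim D\,\vol(M)$ for every nonempty slice. Take the largest $A_1,A_2$ with $(A_1,H)\in S(L_2)$ and $(A_2,H)\in S(L_1)$. Then
\[
U_3(H)=S(L_3)\cap\big((0,A_1]\times(0,A_2]\big).
\]
By Lemma~\ref{Lem:CF}, this is a union of at most $N+1$ rectangles $(0,a]\times(0,b]$ of area at most $D$, where $N=N(A_1,A_2)$. If $N\le6$, apply Lemma~\ref{Lem:Bulk} to each of the free points $(a,b,H)$. Otherwise, apply Lemma~\ref{Lem:Long}.
\end{proof}

\section{The upper bound}\label{Sec:Upper}

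A \emph{convex decomposition} for a collection of rods is a locally finite, $\ZZ^3$-invariant tiling of $\RR^3$ by closed convex polyhedra, called \emph{cells}, whose interiors miss the lifted rods. Cells may be unbounded and need not meet face to face. The \emph{planes at} a point are the planes of the facets containing it. The point is a \emph{vertex} if the normals of these planes span $\RR^3$, or if it lies on a lifted rod transverse to one of these planes.

The following is a form of Gromov's amenable reduction lemma~\cite{Gromov,AK}. We include a direct proof.

\begin{lemma}\label{Lem:Vertices}
Suppose that a hyperbolic rod complement $M$ has a convex decomposition with at most six planes at each point, and with $Q$ vertices modulo $\ZZ^3$. Then $\vol(M)\lesssim Q$.
\end{lemma}

\begin{proof}
Group points of $\RR^3$ according to the open faces of cells that contain them. Each class is an intersection of relatively open convex sets. Remove the lifted rods, and call the components of what remains \emph{strata}. A rod meeting a two-dimensional class lies in its plane, so all strata are convex. Their images in $M$, which we also call strata, therefore have abelian fundamental groups.

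Triangulate $\TT^3$ linearly, compatibly with the strata and rods, and subdivide barycentrically. For each lift of a stratum to the universal cover $\HH^3$ of $M$, choose equivariantly a point of $\HH^3\cup\partial\HH^3$ fixed by its stabiliser. This is possible because the stabiliser is abelian. Send each lifted vertex of the triangulation to the point chosen for its stratum, or to the corresponding parabolic fixed point if it lies on a rod. Straighten the tetrahedra. Their signed volumes sum to $\vol(M)$: this sum evaluates the volume cocycle on the fundamental class, and is independent of the images of the vertices not on rods~\cite{Thurston,Francaviglia}.

Each tetrahedron corresponds to a flag $\tau_0<\tau_1<\tau_2<\tau_3$ of the original triangulation. It degenerates if two consecutive open simplices $\tau_i$ lie in the same stratum or on the same rod. Otherwise, $\tau_i$ lies in a stratum of dimension $i$ for $i=1,2,3$, and $\tau_0$ is a zero-dimensional stratum or a point where a one-dimensional stratum ends on a rod. In either case, $\tau_0$ is a vertex of the decomposition. The tetrahedron is then determined by a flag of germs of strata at $\tau_0$, and there are boundedly many such flags. Each straight tetrahedron has volume at most $\vtet$.
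\end{proof}

For the rest of this section, fix a hyperbolic complement of rods $R_1,\dots,R_n$, a balanced metric, and the normals $\varphi_j$. Write $\Phi=\Phi(v_1,\dots,v_n)$.

The tori with normals $\varphi_j$ through the rods already give a convex decomposition. By \eqref{Eq:Det} and \eqref{Eq:V}, it has $\lesssim n^3\Phi$ triple points. However, a rod may cross another torus far too often. We correct this by turning the other tori, through their continued fractions, as they approach that rod.

For each pair of distinct indices, choose exactly one of $j\succ k$ and $k\succ j$, in such a way that $j\succ k$ implies $p_{jk}\le p_{kj}$. This relation need not be transitive. By Lemma~\ref{Lem:Pair}(4),
\begin{equation}\label{Eq:B}
j\succ k\quad\Longrightarrow\quad p_{jk}\le tB,\qquad\text{where } B=t^{-4}\Phi.
\end{equation}
Let $K_j=\{k:j\succ k,\ p_{jk}>0\}$.

\begin{lemma}\label{Lem:Turn}
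Fix $j$. There are an integer $s_*\ge0$ and primitive normals $\psi_{k,s}$ of $v_k$, for $k\in K_j$ and $0\le s\le s_*$, with the following properties. Put $\psi_{k,s}=\varphi_k$ when $k\succ j$.
\begin{enumerate}
\item $\psi_{k,s_*}=\varphi_k$ and $|\psi_{k,0}\cdot v_j|\le B$.
\item For $k\in K_j$, the number $m_k$ of $s\ge1$ with $\psi_{k,s}\ne\psi_{k,s-1}$ satisfies $p_{jk}m_k\lesssim\Phi$.
\item Let $\Psi_s$ consist of all the $\psi_{k,s}$ and, if $s\ge1$, all the $\psi_{k,s-1}$, listed with multiplicity. Then
\[
\sum_{s=0}^{s_*}\ \sum_{\psi,\psi'\in\Psi_s}|\det(\varphi_j,\psi,\psi')|\lesssim n^2\Phi.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $b=|v_j|$, let $s_*\ge0$ be least with $2^{s_*}B\ge b$, and put $r_s=\min(2^sB,b)$. Then $\sum r_s\le3b$.

Fix $k\in K_j$. Put $p=p_{jk}$ and $q=p_{kj}\le b$, and take $v_l$ and $D$ from Lemma~\ref{Lem:Pair}. If $q\le r_s$, set $\psi_{k,s}=\varphi_k$. Otherwise, let $\psi_{k,s}$ be a fixed representative of the first minimal pair of $L_k$ whose $v_j$-coordinate is at most $r_s$. In that case $r_s=2^sB$, and~\eqref{Eq:CF} gives
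\begin{equation}\label{Eq:Psi}
|\psi_{k,s}\cdot v_j|\le r_s<q,\qquad|\psi_{k,s}\cdot v_l|<D/r_s\le tD/p.
\end{equation}
So $m_k\le N(q,tD/p)$, and (2) follows from Lemma~\ref{Lem:Pair}(4). Every $\psi_{k,s}$, including those with $k\succ j$, satisfies $|\psi_{k,s}\cdot v_j|\le r_s$. Thus (1) holds.

For (3), choose a real covector $\xi_0$ of length $1$ with $\xi_0\cdot v_j=b$. Put
\[
x(\xi)=\xi\cdot v_j,\qquad y(\xi)=\det(\varphi_j,\xi_0,\xi)/b.
\]
Then
\begin{equation}\label{Eq:XY}
\det(\varphi_j,\xi,\xi')=x(\xi)y(\xi')-x(\xi')y(\xi),
\end{equation}
since both sides are alternating forms on $\RR^3/\RR\varphi_j$ and they agree when $\xi=\xi_0$. By~\eqref{Eq:Det}, we have $|y(\varphi_k)|\le V/b$ for every $k$.

For $k\in K_j$ and $\xi,\xi'\in v_k^\perp$, the vector $\xi\times\xi'$ is a multiple of $v_k$. Therefore
\[
|\det(\varphi_j,\xi,\xi')|=\frac pD\,\big|x(\xi)(\xi'\cdot v_l)-x(\xi')(\xi\cdot v_l)\big|.
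\]
Take $\xi=\varphi_k$ and $\xi'=\psi_{k,s}$ with $r_s<q$, and compare with~\eqref{Eq:XY}. Using \eqref{Eq:Psi} and Lemma~\ref{Lem:Pair}(1), we obtain
\[
|y(\psi_{k,s})|\le\frac Vb+\frac p{r_s}+\frac{2p}q\le\frac Vb+\frac{3p}{r_s}.
\]
Each of the $m_k$ minimal pairs that occurs is used for an interval of values of $s$. Apply this estimate at the largest value in the interval, and sum the geometric series of the $r_s$. This gives
\[
\sum_s r_s|y(\psi_{k,s})|\le3V+6pm_k\lesssim\Phi.
\]
For $k\succ j$, the same sum is at most $3V$.

Finally, $\Psi_s$ has at most $2n$ elements, each with $|x|\le r_s$, and $r_s\le2r_{s-1}$. By~\eqref{Eq:XY}, the sum in (3) is $\lesssim n\sum_k\sum_sr_s|y(\psi_{k,s})|\lesssim n^2\Phi$.
\end{proof}

We now build the decomposition by repeatedly cutting convex pieces along planes, as in a binary space partition~\cite{PY}.

\begin{theorem}\label{Thm:Main}
There are universal constants $c,C>0$ such that every hyperbolic complement $M$ of $n$ rods with direction vectors $v_1,\dots,v_n$ satisfies
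\[
c\,\Phi(v_1,\dots,v_n)\le \vol(M)\le C\,n^3\,\Phi(v_1,\dots,v_n).
\]
\end{theorem}

\begin{proof}
The lower bound follows from Proposition~\ref{Prop:Lower} by deleting all but three rods. We prove the upper bound.

\emph{General position.} Apply Lemma~\ref{Lem:Turn} for every $j$. Together with $\varphi_k$, this gives finitely many normals $\psi$ for each rod $R_k$. They do not depend on the positions of the rods. Choose $o_k\in R_k$. For each such $\psi$, let $T(k,\psi;\delta)$ be the torus $\psi\cdot(z-o_k)\equiv\delta\pmod1$, and let $W(k,\psi;\delta)$ be the union of the $T(k,\psi;\delta')$ with $|\delta'|\le\delta$. We say that these sets \emph{belong to} $R_k$.

After translating each rod slightly, we can choose $\varepsilon>0$ so small that the slabs $W(k,\psi;2\varepsilon)$ have the following properties.
\begin{enumerate}
\item[(G1)] Slabs belonging to four different rods have no common point.
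\item[(G2)] Slabs belonging to two different rods have no common point on a third rod.
\item[(G3)] A rod parallel to a slab belonging to another rod misses that slab.
\end{enumerate}
Indeed, for $\varepsilon=0$, each forbidden incidence imposes a nontrivial integer linear congruence on the points $o_k$. Generic translations avoid these finitely many congruences, and compactness then provides $\varepsilon$.

\emph{The decomposition.} Put $W_k=W(k,\varphi_k;\varepsilon)$ and $W_k^+=W(k,\varphi_k;2\varepsilon)$. The $5n$ \emph{base tori} $T(k,\varphi_k;\delta)$, with $\delta\in\{0,\pm\varepsilon,\pm2\varepsilon\}$, give a convex decomposition. Let the \emph{core} $C_j$ be the union of its cells that lie in $W_j$ and in no $W_i$ with $i\succ j$. The cores have disjoint interiors. By (G3), the only rods that can meet $C_j$ are $R_j$ and the $R_k$ with $k\in K_j$.

We keep the cells outside the cores and decompose each core afresh. Fix $j$, with the notation of Lemma~\ref{Lem:Turn}. For $0\le s\le s_*$, let \emph{level $s$} be the union of the tori $T(j,\varphi_j;\pm s\varepsilon/(s_*+1))$. Let \emph{layer $s$} be the part of $W_j$ between levels $s$ and $s+1$, or between level $s_*$ and $\partial W_j$ if $s=s_*$. The interior of $C_j$ lifts to a disjoint union of convex pieces. Cut them as follows.
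\begin{enumerate}
\item[(i)] Cut along level $0$ and along $\partial W_i^+$ for all $i\succ j$. Set aside the pieces that lie in one of these $W_i^+$.
\item[(ii)] Take the indices $k\in K_j$ in non-increasing order of $p_{jk}$. For each $k$, cut the pieces not yet set aside along all levels $s\ge1$ with $\psi_{k,s}\ne\psi_{k,s-1}$. On the layers occupied by any resulting piece, $\psi_{k,s}$ has a constant value $\psi$. Cut this piece along $T(k,\psi;\delta)$ for $\delta\in\{0,\pm\varepsilon\}$, and set aside the parts that lie in $W(k,\psi;\varepsilon)$.
\end{enumerate}
The new cells are the pieces set aside and those left at the end. All are convex.

The rod $R_j$ lies in level $0$. By (G2), a rod $R_k$ with $k\in K_j$ meets no piece set aside before its own turn. At its turn, it lies in the cutting tori $T(k,\psi;0)$. So the rods miss the interiors of all cells. Each rod contributes at most two planes at any point, so by (G1) there are at most six. It remains to count vertices.

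\emph{Vertices not interior to a core.} All planes at such a point come from base tori. On $\partial W_j\cap C_j$, this is because $\psi_{k,s_*}=\varphi_k$. On $\partial W_i\cap C_j$ with $i\succ j$, it is because of step~(i). By \eqref{Eq:Det} and \eqref{Eq:V}, the base tori have $\lesssim n^3V\lesssim n^3\Phi$ transverse triple points.

Suppose that $R_k$ crosses a base torus belonging to $R_j$. If $k\succ j$, then (G2) shows that the crossing is interior to $C_k$. If $j\succ k$, there are at most $5p_{jk}\lesssim\Phi$ such crossings by~\eqref{Eq:B}. So there are $\lesssim n^3\Phi$ vertices not interior to a core.

\emph{Vertices interior to $C_j$.} First consider points at which the normals of the planes span $\RR^3$. Away from the levels, $R_j$ contributes no plane, every other rod contributes at most one, and by (G1) at most two rods contribute. So such a vertex lies on some level $s$. It also lies on two tori with normals $\psi,\psi'\in\Psi_s$ such that $\det(\varphi_j,\psi,\psi')\ne0$. Each normal is used for at most three tori, and three transverse tori meet in a number of points equal to the absolute determinant of their normals. By Lemma~\ref{Lem:Turn}(3), there are $\lesssim n^2\Phi$ such vertices.

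The tori that cross $R_j$ have normals $\psi_{k,0}$. By Lemma~\ref{Lem:Turn}(1), they give $\lesssim nB$ vertices on $R_j$.

Finally, let $k\in K_j$. By (G2), the only planes transverse to $R_k$ at its points in $C_j$ come from levels. Level $0$ gives at most $p_{jk}$ vertices, and each other level gives at most $2p_{jk}$. All pieces meeting $R_k$ have been set aside by the end of its turn. So a level $s\ge1$ gives vertices on $R_k$ only if $\psi_{k',s}\ne\psi_{k',s-1}$ for some $k'$ whose turn is no later than that of $k$. For such $k'$, we have $p_{jk}\le p_{jk'}$. By Lemma~\ref{Lem:Turn}(2), the total number of vertices on these rods is at most
\[
\sum_{k\in K_j}p_{jk}+2n\sum_{k'\in K_j}p_{jk'}m_{k'}\lesssim n^2\Phi.
\]

Each of the $n$ cores thus contains $\lesssim n^2\Phi$ interior vertices. Lemma~\ref{Lem:Vertices} completes the proof.
\end{proof}

\section{Sharpness of the bounds}\label{Sec:Sharp}

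\begin{theorem}\label{Thm:Sharp}
Each inequality of Theorem~\ref{Thm:Main} is attained, up to a universal factor, for arbitrarily large $n$. There are also pairs of hyperbolic complements of $n$ rods, with $n$ arbitrarily large, that have the same direction vectors and whose volumes have ratio at least a universal multiple of $n$.
\end{theorem}

\begin{proof}
For the upper bound, take an integer $P\ge2$ and the directions
\[
v_1=(0,P,1),\qquad v_2=(1,0,P),\qquad v_3=(P,1,0),
\]
for which $D=P^3+1$. Each $L_k$, in the coordinates $(\xi\cdot v_{k+1},\xi\cdot v_{k+2})$ with indices modulo $3$, contains $(1,P)$, $(-P^2,1)$ and $(D,0)$. So a free point with $a_3>P$ has $a_2\le1$, $a_1\le P$ and $a_3\le D$, and also has $a_3\le P^2$ or $a_1\le1$. These points have measure at most $2D$. By symmetry, $|U|\le P^3+6D$, so $\Phi\le7$.

A rod with direction $v_k$ lies in a torus on which the $k$th standard coordinate is constant. Take $P$ such rods in equally spaced tori, for each $k$, and translate the three families so that they are disjoint. Every line parallel to $v_k$ is then within standard Euclidean distance $1/P$ of a lifted rod with that direction. The matrix with columns $v_1,v_2,v_3$ has least singular value at least $P-1$. So Lemma~\ref{Lem:Bulk} applies with $a_1=a_2=a_3=P(P-1)$, and the complement has volume $\gtrsim P^3$.

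If two rods are linearly isotopic in the complement of the others, delete one of them. This removes only a Seifert fibred piece and preserves the simplicial volume. Repeating this, we reach a hyperbolic complement of $n\le3P$ rods with $\vol\gtrsim P^3\gtrsim n^3\Phi$. By Theorem~\ref{Thm:Main}, $n$ tends to infinity with $P$.

For the other claims, take slopes $\alpha,\beta$ with $d(\alpha,\beta)=P\ge3$, and Farey neighbours $\alpha',\beta'$ of them. Use one vertical rod and $4P$ horizontal rods, so that $n=4P+1$. Let $M_1$ and $M_2$ be the complements when the horizontal slopes are stacked in the orders
\[
(\alpha,\alpha')^P(\beta,\beta')^P\qquad\text{and}\qquad(\alpha,\alpha',\beta,\beta')^P,
\]
where exponents denote repetition. Both are hyperbolic by Theorem~\ref{Thm:Hui}, and they have the same direction vectors.

Theorem~\ref{Thm:Farey} gives $\vol(M_1)\le6P\voct$. The complement of the vertical rod and two rods of slopes $\alpha,\beta$ has volume $\gtrsim P$, so $\Phi\gtrsim P$ by Theorem~\ref{Thm:Main}. Hence $\vol(M_1)\lesssim\Phi$, and the lower bound is attained up to a universal factor. On the other hand, $M_2$ is a $P$-fold cover of a five-rod complement of volume $\gtrsim P$. So $\vol(M_2)/\vol(M_1)\gtrsim P\gtrsim n$.
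\end{proof}

\begin{corollary}\label{Cor:Sqrt}
Every hyperbolic complement $M$ of $n$ rods satisfies
\[
\vol(M)\le 4Cn^3\max_{i,j,k}|\det(v_i,v_j,v_k)|^{1/2}.
\]
The exponent $1/2$ cannot be lowered, even for $n=3$.
\end{corollary}

\begin{proof}
By Lemma~\ref{Lem:CF}(1), the set $U$ lies in the region $a_1a_2,\,a_2a_3,\,a_3a_1\le D$, which has measure $4D^{3/2}$. So $\Phi(v_1,v_2,v_3)\le4\sqrt D$, and the bound follows from Theorem~\ref{Thm:Main}.

For $P\ge2$, take the three cyclic permutations of $(1,P,P^2)$. The lattice $(1,P,P^2)^\perp$ has basis $(P,-1,0),(0,P,-1)$. Evaluating on the other two directions shows that each $L_k$ equals $(P^3-1)\ZZ^2$. Hence $D=(P^3-1)^2$, $U=(0,P^3-1]^3$ and $\Phi=\sqrt D$. By Theorem~\ref{Thm:Main}, the volume is at least $c\sqrt D$.
\end{proof}

\section{Further discussion}\label{Sec:Discussion}

Theorems~\ref{Thm:Main} and~\ref{Thm:Sharp} show that directions determine volume up to a bounded factor for fixed $n$, and that they do not do so uniformly in $n$. They leave the rate of failure undetermined.

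\begin{question}
How large can the ratio of volumes be for two hyperbolic complements of $n$ rods with the same direction vectors? Up to constants, the answer lies between $n$ and $n^3$.
\end{question}

An estimate with constants independent of $n$ must use the positions of the rods. Theorem~1.1 of~\cite{RM24} is such an estimate for one vertical rod and any number of horizontal ones.

\begin{question}
Is there an explicit function of the directions and positions that is comparable to the volume, with universal constants, for all hyperbolic rod complements?
\end{question}

We have made no attempt to optimise $c$ and $C$. The constant $c$ also depends on the unspecified constant in Theorem~\ref{Thm:Farey}.

\begin{question}
What are the infimum and supremum of $\vol(M)/\Phi$ over hyperbolic complements of three rods?
\end{question}

\begin{thebibliography}{99}

\bibitem{Adams} C.~C. Adams, \emph{Thrice-punctured spheres in hyperbolic $3$-manifolds}, Trans. Amer. Math. Soc. \textbf{287} (1985), 645--656.

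\bibitem{AST} I.~Agol, P.~A. Storm and W.~P. Thurston, \emph{Lower bounds on volumes of hyperbolic Haken $3$-manifolds}, with an appendix by N.~Dunfield, J. Amer. Math. Soc. \textbf{20} (2007), 1053--1077.

\bibitem{AK} H.~Alpert and G.~Katz, \emph{Using simplicial volume to count multi-tangent trajectories of traversing vector fields}, arXiv:1503.02583.

\bibitem{CR} T.~Cremaschi and J.~A. Rodr\'iguez-Migueles, \emph{Hyperbolicity of links complements in Seifert fibered spaces}, arXiv:1812.00567.

\bibitem{CRY} T.~Cremaschi, J.~A. Rodr\'iguez-Migueles and A.~Yarmola, \emph{On volumes and filling collections of multicurves}, arXiv:1911.02732.

\bibitem{DHP} N.~Do, C.~O.~Y. Hui and J.~S. Purcell, \emph{Volume bounds for hyperbolic rod complements in the $3$-torus}, arXiv:2409.02357.

\bibitem{Francaviglia} S.~Francaviglia, \emph{Hyperbolic volume of representations of fundamental groups of cusped $3$-manifolds}, Int. Math. Res. Not. (2004), no.~9, 425--459.

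\bibitem{Gromov} M.~Gromov, \emph{Singularities, expanders and topology of maps. Part 1}, Geom. Funct. Anal. \textbf{19} (2009), 743--841.

\bibitem{Hui} C.~O.~Y. Hui, \emph{A geometric classification of rod complements in the $3$-torus}, arXiv:2307.06317.

\bibitem{HP} C.~O.~Y. Hui and J.~S. Purcell, \emph{On the geometry of rod packings in the $3$-torus}, arXiv:2212.04662.

\bibitem{Karpenkov} O.~Karpenkov, \emph{Geometry of continued fractions}, Springer, 2013.

\bibitem{OA} M.~O'Keeffe and S.~Andersson, \emph{Rod packings and crystal chemistry}, Acta Cryst. A \textbf{33} (1977), 914--923.

\bibitem{PY} M.~S. Paterson and F.~F. Yao, \emph{Optimal binary space partitions for orthogonal objects}, J. Algorithms \textbf{13} (1992), 99--113.

\bibitem{RM17} J.~A. Rodr\'iguez-Migueles, \emph{A lower bound for the volumes of complements of periodic geodesics}, arXiv:1711.10757.

\bibitem{RM24} J.~A. Rodr\'iguez-Migueles, \emph{Geometry and topology of closed geodesics complements in the $3$-torus}, arXiv:2412.03838.

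\bibitem{Scarf} H.~E. Scarf, \emph{The core of an $N$ person game}, Econometrica \textbf{35} (1967), 50--69.

\bibitem{Thurston} W.~P. Thurston, \emph{The geometry and topology of three-manifolds}, Princeton lecture notes, 1979.

\end{thebibliography}

\end{document}
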